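\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\STr}{\operatorname{STr}}

\title{Noncommutative $OSp(1|4)$ supergravity\\ has no hidden supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After Seiberg--Witten expansion and gauge fixing, noncommutative $OSp(1|4)$ supergravity becomes a higher derivative extension of $N=1$, $D=4$ $AdS$ supergravity. Castellani asked whether this extension has a hidden local supersymmetry. We prove that it has none, for any abelian twist with nonzero Poisson bivector. The obstruction arises at order $\theta^2$. It persists if the twist vector fields transform, if arbitrary fermionic terms are added, and if the Seiberg--Witten map is corrected so that the auxiliary field obeys its $\star$-constraint. Additional spinor fields cannot remove it unless one of them is a Goldstino. We also prove a general result, to all orders in $\theta$: a twisted deformation of an ordinary supergravity is locally supersymmetric, with inert twist, if and only if a local field redefinition removes the deformation.
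\end{abstract}

\section{Introduction}

We determine the fate of local supersymmetry in the noncommutative (NC) extension of $N=1$, $D=4$ anti-de Sitter supergravity constructed by Castellani \cite{C}. We also characterize the twisted supergravity actions, in any dimension, that keep their local supersymmetry at fixed twist.

The construction of \cite{C} starts from the MacDowell--Mansouri action \cite{MM}, made $OSp(1|4)$ invariant by a constrained auxiliary supermatrix. Products are replaced by $\star$-products, defined by commuting vector fields $X_A$ and a constant antisymmetric matrix $\theta^{AB}$. The Seiberg--Witten (SW) map \cite{SW,AC3} then expresses the action in terms of ordinary fields. The result is even in $\theta$, and its $\theta^2$ term is given in \cite{C}.

To recover supergravity one gauges the auxiliary field to a constant, which leaves only the Lorentz subgroup. At $\theta=0$ the gauge fixed action has a further fermionic invariance, the usual local supersymmetry. This is the symmetry that removes the spin $1/2$ components of the gravitino. Whether it survives for $\theta\neq0$ is the question left open at the end of Section 6 of \cite{C}.

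The closest earlier result is due to Aschieri and Castellani \cite{AC2}. For twisted Poincar\'e supergravity with a Majorana gravitino, they showed that the $\star$-product version of the classical transformations is not a symmetry. This does not exclude other deformations of the transformation rules. Later work has treated the $OSp(4|2)$ theory at first order in $\theta$ \cite{GR} and the $SO(2,3)$ theory at second order \cite{DR}; see \cite{rev1,rev2} for reviews. Supersymmetric NC actions do exist in three dimensions \cite{CM,AC2} and for five-dimensional Chern--Simons supergravity \cite{C5}. To our knowledge the question of \cite{C} has remained unanswered.

There is a familiar reason to expect a negative answer: supersymmetries close on diffeomorphisms, and a fixed twist breaks these. As it stands this is not a proof. Diffeomorphism invariance may itself survive in a deformed version, as happens in three dimensions, where the SW map removes $\theta$ from the Chern--Simons action \cite{GS}. Moreover the $X_A$ may transform, as they do in dynamical noncommutativity \cite{AC5}, and then no diffeomorphism is broken. We deal with both possibilities.

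\begin{itemize}
\item[i)] If the twist is inert, the first possibility occurs only for trivial deformations. Local supersymmetry survives exactly when $\theta$ can be redefined away (Theorem 1). This holds to all orders, for any SW map and any ordering of the $\star$-products.
\item[ii)] The gauge fixed action of \cite{C} has no hidden supersymmetry, even if the twist transforms and the fermionic terms are changed at will. A completion by further spinor fields must contain a Goldstino (Theorem 2).
\end{itemize}

The SW map used in \cite{C} does not respect the $\star$-constraint imposed there on the auxiliary field. We correct it to all orders, and prove ii) for both maps.

We use the standard framework of consistent deformations of gauge theories \cite{BH,HT}. The consistency conditions caused by background tensors in gravity are discussed in \cite{Bluhm}. The proof of Theorem 1 ends with Moser's deformation argument \cite{Moser}.

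Sections 2 and 3 describe the classical theory and its NC extension. Theorem 1 is proved in Section 4. In Section 5 we state Theorem 2 and reduce it to a test on the $AdS$ black brane, which is carried out in Section 6. Conclusions are drawn in Section 7, and the Appendix contains the matrix conventions.

\section{Classical $OSp(1|4)$ supergravity}

\subsection{Fields and action}

We follow the conventions of \cite{C}, with $\eta_{ab}=(+,-,-,-)$ and unit $AdS$ radius. The vielbein, the spin connection and the gravitino form the superconnection
\begin{equation}
\bOm=\begin{pmatrix}\Omega&\psi\\ \bar\psi&0\end{pmatrix},\qquad
\Omega=\tfrac14\omega^{ab}\gamma_{ab}-\tfrac i2V^a\gamma_a,\qquad
\bR=d\bOm-\bOm\wedge\bOm .
\end{equation}
The Lagrangian is
\begin{equation}\label{L0}
L^{(0)}=\STr\big(\bR\,(1+\tfrac12\bPhi^2)\wedge\bR\,\bPhi\big),\qquad \bPhi^3+\bPhi=0 .
\end{equation}
The supertrace counts the $4\times4$ block with a plus sign. Gauge fixing sets $\bPhi=\bGa\equiv\mathrm{diag}(i\gamma_5,0)$, and (\ref{L0}) becomes the MacDowell--Mansouri Lagrangian.

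The vielbein is always assumed invertible. For $\psi=0$ the field equations say that the torsion vanishes and that the metric is Einstein. By an \emph{$AdS$ configuration} we mean one with $\psi=0$ and $R\equiv d\Omega-\Omega\wedge\Omega=0$, on some open set.

\subsection{Supersymmetry}

The gauge fixed action is invariant under
\begin{equation}\label{susy0}
\delta_\eps V^a=i\bar\eps\gamma^a\psi,\qquad \delta_\eps\psi=D\eps\equiv d\eps-\Omega\eps ,
\end{equation}
together with a variation of $\omega^{ab}$ whose form we shall not need \cite{PvN}. At $\psi=0$ the Majorana flip relations give
\begin{equation}\label{comm0}
[\delta_{\eps_1},\delta_{\eps_2}]V^a=\mathcal DK^a-(\bar\eps_2\gamma^a{}_b\eps_1)V^b,\qquad K^a=i\bar\eps_2\gamma^a\eps_1 ,
\end{equation}
where $\mathcal D$ is the Lorentz covariant derivative. For vanishing torsion this is the Lie derivative $\ell_KV^a$ plus a Lorentz rotation.

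On an $AdS$ configuration, $D\eps=0$ has four independent local solutions, the Killing spinors. The matrices $\eps_1\bar\eps_2-\eps_2\bar\eps_1$ built from them span the covariantly constant $so(2,3)$-valued functions. Hence every Killing vector of $AdS$ is a linear combination of the corresponding vectors $K$. Here and below, constant Grassmann factors are stripped from expressions bilinear in $\eps_1,\eps_2$.

\section{The noncommutative extension}

All expressions are formal power series in $\theta$, and a superscript $(n)$ denotes the order. An expression is \emph{local} if, at each order, it is a smooth function of the position and of finitely many derivatives of the fields. We write $\simeq$ for equality up to the exterior derivative of a local expression.

\subsection{The action and the Seiberg--Witten map}

With $\ell_A\equiv\ell_{X_A}$, the product of two forms is
\begin{equation}
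\alpha\wedge_\star\beta=\sum_{n\ge0}\frac1{n!}\Big(\frac i2\Big)^n\theta^{A_1B_1}\cdots\theta^{A_nB_n}\,
\ell_{A_1}\cdots\ell_{A_n}\alpha\wedge\ell_{B_1}\cdots\ell_{B_n}\beta .
\end{equation}
Its Poisson bivector is $\Theta^{\mu\nu}=\theta^{AB}X_A^\mu X_B^\nu$. The Lagrangian of \cite{C} is
\begin{equation}\label{L}
L=\STr\big(\widehat\bR\star(1+\tfrac12\widehat\bPhi\star\widehat\bPhi)\wedge_\star\widehat\bR\star\widehat\bPhi\big),
\qquad \widehat\bR=d\widehat\bOm-\widehat\bOm\wedge_\star\widehat\bOm .
\end{equation}
The hatted fields start with the classical ones and obey the SW recursions \cite{AC3,C}
\begin{align}
\widehat\bOm^{(n+1)}&=\frac{i\theta^{AB}}{4(n+1)}\{\widehat\bOm_A,\ell_B\widehat\bOm+\widehat\bR_B\}_\star^{(n)},\\
\widehat\bPhi^{(n+1)}&=\frac{i\theta^{AB}}{4(n+1)}\{\widehat\bOm_A,\mathbb L_B\widehat\bPhi\}_\star^{(n)},\label{swPhi}\\
\widehat\bR^{(n+1)}&=\frac{i\theta^{AB}}{4(n+1)}\big(\{\widehat\bOm_A,\mathbb L_B\widehat\bR\}_\star-[\widehat\bR_A,\widehat\bR_B]_\star\big)^{(n)} .\label{swR}
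\end{align}
An index $A$ on a form denotes contraction with $X_A$, and $\mathbb L_B=2\ell_B-[\widehat\bOm_B,\,\cdot\,]_\star$. We need three properties of $L$.
\begin{itemize}
\item[(a)] It changes by a total derivative under ordinary $OSp(1|4)$ gauge transformations of $\bOm$ and $\bPhi$. This is the defining property of the SW map.
\item[(b)] $L^{(1)}\simeq0$, by charge conjugation (\cite{C}, Section 6.1).
\item[(c)] Every term of $L$ contains at least two factors of $\bR$ or of its derivatives. Indeed, by induction on (\ref{swR}), every term of $\widehat\bR$ contains at least one.
\end{itemize}

\subsection{The constraint on the auxiliary field}

In \cite{C} the NC auxiliary field is required to satisfy
\begin{equation}\label{con}
\widehat\bPhi\star\widehat\bPhi\star\widehat\bPhi+\widehat\bPhi=0 .
\end{equation}
The solution of (\ref{swPhi}) does not do so. The first order term of the left-hand side is gauge covariant, so it can be computed at a point where $\bOm=0$. It equals
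\begin{equation}
\tfrac i2\theta^{AB}\big(D_A\bPhi\,D_B\bPhi\,\bPhi+D_A\bPhi\,\bPhi\,D_B\bPhi+\bPhi\,D_A\bPhi\,D_B\bPhi\big),
\end{equation}
with $D_A=\ell_A-[\bOm_A,\,\cdot\,]$. For $\psi=0$ and $\bPhi=\bGa$ this is $\frac12\theta^{AB}V_A^aV_B^b\gamma_5\gamma_{ab}$, which is nonzero wherever $\Theta\ne0$.

The defect can be removed by the lifting of idempotents familiar in deformation quantization \cite{Fedosov}. Let
\begin{equation}\label{P}
P(x)=-\tfrac12(5x^3+3x^5).
\end{equation}
The roots $0,\pm i$ of $x^3+x$ are both fixed points and critical points of $P$. Therefore $P(x)-x$ is divisible by $x^3+x$, and $P(x)^3+P(x)$ is divisible by $(x^3+x)^2$. Apply $P$ repeatedly to $\widehat\bPhi$, using $\star$-products. Each step at least doubles the order in $\theta$ at which (\ref{con}) fails, and the iterates converge as formal series. Their limit $\widehat\bPhi_c$ is local, reduces to $\bPhi$ at $\theta=0$, and satisfies (\ref{con}) exactly.

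Real $\star$-polynomials in $\widehat\bPhi$ have the same gauge transformation law, hermiticity and charge conjugation properties as $\widehat\bPhi$. So $\widehat\bPhi_c$ is another SW map, and (a)--(c) still hold when it is used in (\ref{L}). We treat the two actions together, with a label $\kappa$:
\begin{equation}
\kappa=1:\ \text{the map (\ref{swPhi}), as in \cite{C}};\qquad
\kappa=0:\ \text{the map }\widehat\bPhi_c .
\end{equation}

\subsection{Adapted coordinates}

On an open dense set the $X_A$ span a distribution of locally constant rank $r$. Near a point of this set choose $r$ independent fields among them. They commute, so they are $\partial/\partial y^1,\dots,\partial/\partial y^r$ in suitable coordinates. The remaining fields commute with these, and thus
\begin{equation}\label{adapted}
X_A=\sum_{i\le r}h_A^i\,\frac{\partial}{\partial y^i},\qquad h_A^i\ \text{independent of }y^1,\dots,y^r .
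\end{equation}
In such a patch the vector field $Z=\sum_{i\le r}y^i\,\partial/\partial y^i$ satisfies
\begin{equation}\label{Z}
[Z,X_A]=-X_A .
\end{equation}
For the Moyal product, $Z$ is globally defined.

\section{Local supersymmetry with an inert twist}

In this Section $L^{(0)}(\phi)$ is any supergravity Lagrangian, in any dimension, whose supersymmetries have the usual commutator
\begin{equation}\label{alg}
[\delta_{\eps_1},\delta_{\eps_2}]=\ell_K+\delta_{\eps_3}+\delta_\Lambda+\delta_\mu .
\end{equation}
Here $K^a$ is the vector bilinear of $\eps_1,\eps_2$, and we assume that such bilinears span all vectors. The term $\delta_\Lambda$ collects the Lorentz and other bosonic gauge transformations, diffeomorphisms excluded. The parameters $\eps_3$ and $\Lambda$ are local. Finally $\delta_\mu\phi^i=\mu^{ij}\mathcal E_j$ is a trivial symmetry: $\mathcal E_j$ are the Euler--Lagrange expressions and $\mu$ is a graded skew-adjoint local operator. This is the standard form of an algebra that closes on shell (\cite{PvN}; \cite{HT}, Chapter 3), and it includes the theory of Section 2.

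By a \emph{twisted deformation} we mean a local Lagrangian $L_t=\sum_kt^kL^{(k)}(\phi,X)$ with the following properties:
\begin{itemize}
\item it is covariant under diffeomorphisms acting on both $\phi$ and $X_A$;
\item $L^{(k)}$ is homogeneous of degree $2k$ in the $X_A$ and their derivatives;
\item it keeps the symmetries $\delta_\Lambda$, possibly with $O(t)$ corrections.
\end{itemize}
The first two hold for actions built from $\star$-products and geometric SW maps, with $\theta$ replaced by $t\theta$, because each $\theta^{AB}$ comes with $X_A$ and $X_B$. The gauge fixed action (\ref{L}) has all three.

\begin{theorem}
Let $L_t$ be a twisted deformation. On a patch of the form (\ref{adapted}) the following are equivalent.
\begin{itemize}
\item[1)] $L_t$ is invariant, up to total derivatives, under local variations $\delta_\eps+O(t)$ of $\phi$, with arbitrary $\eps(x)$ and fixed $X_A$.
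\item[2)] A local field redefinition $\phi\to\phi+O(t)$, which may depend on the coordinates $y$, turns $L_t$ into $L^{(0)}$ plus a total derivative.
\end{itemize}
\end{theorem}

\begin{proof}
If 2) holds, conjugating $\delta_\eps$ with the redefinition gives 1).

Assume 1). We first deform $\ell_Z$ into a symmetry of $L_t$ at fixed $X_A$. A symmetry that holds for arbitrary parameter functions remains one when local functions of the fields are substituted for the parameters. Hence $\delta_{\eps_3}$ and $\delta_\Lambda$ in (\ref{alg}) extend to symmetries of $L_t$. So does $\delta_\mu$: replace $\mathcal E_j$ by the Euler--Lagrange expressions of $L_t$. Subtract these three symmetries from the commutator of two deformed supersymmetries. We obtain a symmetry
\begin{equation}
H_t(\eps_1,\eps_2)=\ell_K+O(t),
\end{equation}
bilinear in the arbitrary functions $\eps_1,\eps_2$.

For each $b$, choose constant pairs of spinors whose bilinears $K^a$ add up to $\delta^a_b$. Multiply the second spinor of each pair by the local function $Z^\mu V_\mu^b$, substitute in $H_t$, and sum over the pairs and over $b$. This gives a local variation with
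\begin{equation}\label{H}
H_t=\ell_Z+O(t),\qquad H_tL_t\simeq0 .
\end{equation}

Next let $\ell_Z$ act on both $\phi$ and $X_A$. By covariance, $L^{(k)}$ changes by a total derivative. By (\ref{Z}) and homogeneity, the variation of the $X_A$ contributes $-2kL^{(k)}$. Thus, with $\ell_Z$ acting on $\phi$ alone,
\begin{equation}
\ell_ZL_t\simeq2t\,\partial_tL_t .
\end{equation}
Together with (\ref{H}) this yields
\begin{equation}
\partial_tL_t\simeq W_tL_t,\qquad W_t\equiv\frac{\ell_Z-H_t}{2t},
\end{equation}
where $W_t$ is a local variation containing no negative powers of $t$.

Solve $\partial_tU_t=-U_tW_t$, $U_0=1$, order by order, for an operator $U_t$ on local functions. Since $W_t$ is a derivation commuting with total derivatives, $U_t$ is an automorphism commuting with them. It is therefore the substitution $\phi\to U_t\phi=\phi+O(t)$. Finally $\partial_t(U_tL_t)=U_t(\partial_tL_t-W_tL_t)\simeq0$, so that $U_tL_t\simeq L^{(0)}$.
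\end{proof}

The theorem is consistent with the known supersymmetric models. In three dimensions the Chern--Simons deformation is indeed trivial \cite{GS}. In \cite{C5} supersymmetry closes on a gauge superalgebra, and (\ref{alg}) does not apply. The chiral model of \cite{AC2} has two vielbeins at $\theta=0$, and is not a deformation of ordinary supergravity.

\section{Hidden supersymmetry of the gauge fixed action}

\subsection{Statement of the result}

We return to (\ref{L}) with $\bPhi=\bGa$, and now allow the twist to transform. We also allow the fermionic sector to be changed. Let $\Psi$ denote the gravitino together with any additional spinor fields $\chi$. Let $L'$ be any local Lagrangian in $V,\omega,\Psi,X_A$, even in $\Psi$, which at $\Psi=0$ agrees with $L$ through order $\theta^2$.

A \emph{hidden supersymmetry} of $L'$ is a local variation $\delta_\eps$ of $V,\omega,\Psi,X_A$, linear in an arbitrary anticommuting Majorana spinor $\eps(x)$, such that:
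\begin{itemize}
\item $\delta_\eps L'\simeq0$ through order $\theta^2$;
\item $\delta_\eps X_A$ preserves the relations $[X_A,X_B]=0$;
\item at $\theta=0$ the variations of $V^a$ and $\psi$ are (\ref{susy0}), up to terms of higher order in $\Psi$.
\end{itemize}
No particular form is assumed for $\delta\omega$, $\delta\chi$ and $\delta X_A$, even at $\theta=0$. Closure of the algebra is not assumed either.

\begin{theorem}
Let $\kappa=0$ or $1$, and let $\Theta$ be not identically zero. If $L'$ has a hidden supersymmetry, then $\delta_\eps\chi\ne0$ at $\theta=0$ for some $AdS$ configuration, with $\Psi=0$, and some Killing spinor $\eps$. In particular, if there are no fields $\chi$ there is no hidden supersymmetry. This applies to the gauge fixed action of \cite{C}.
\end{theorem}

A fermion that shifts under the supersymmetries of the vacuum is a Goldstino. To prove the theorem we assume that there is none, and derive a contradiction in Section 6.4.

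\subsection{A necessary condition}

From now on $L$ denotes the Lagrangian at $\Psi=0$, and $\phi=(V,\omega)$. Let a vector field $\xi$ act on $\phi$ by the Lie derivative, at fixed $X_A$, and define $J_\mu$ by
\begin{equation}\label{J}
\delta_\xi L^{(2)}\simeq\xi^\mu J_\mu .
\end{equation}
We test $J_\mu$ on the planar black brane $\phi_m$, the torsionless Einstein solution
\begin{equation}\label{brane}
V^0=\frac{\sqrt{1-mz^3}}{z}\,dx^0,\quad V^1=\frac{dx^1}z,\quad V^2=\frac{dx^2}z,\quad V^3=-\frac{dz}{z\sqrt{1-mz^3}} .
\end{equation}
For $m=0$ it is an $AdS$ configuration. Its curvature $R$ is $O(m)$, so $L^{(2)}$ and $J_\mu$ are $O(m^2)$ by (c). The functions $(z,x^i)$ can be any coordinates, with $z>0$, on a small ball $\mathcal U$. They need bear no relation to the twist.

\begin{lemma}
If $L'$ has a hidden supersymmetry and no Goldstino, then $J_\mu(\phi_m)=O(m^3)$ for every choice of the coordinates $(z,x^i)$.
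\end{lemma}

\begin{proof}
\emph{Step 1: a bosonic symmetry.} Write $B=(\phi,X_A)$ and expand in the fermions:
\[
L'=L+\tfrac12\mathcal H(\Psi,\Psi)+\dots,\qquad \delta_\eps B=b_\eps(\Psi)+\dots,\qquad \delta_\eps\Psi=\eta_\eps+\dots
\]
Here $\mathcal H$ is the symmetric second variation of $L'$, the expression $b_\eps$ is linear in $\Psi$, and $\eta_\eps$ is independent of $\Psi$. The terms of $\delta_\eps L'\simeq0$ linear in $\Psi$ are
\[
\delta_{b_\eps(\Psi)}L+\mathcal H(\Psi,\eta_\eps)\simeq0 .
\]
Set $\eps=\eps_2$ and $\Psi=\eta_{\eps_1}$, and antisymmetrize in $1,2$. The term $\mathcal H$ cancels. Therefore
\begin{equation}
\Delta B=b_{\eps_2}(\eta_{\eps_1})-b_{\eps_1}(\eta_{\eps_2})
\end{equation}
satisfies $\Delta L\simeq0$ through order $\theta^2$.

At order $\theta^0$ this says that $\Delta^{(0)}$ is a symmetry of $L^{(0)}$. It thus maps solutions to solutions of the linearized equations. On $V^a$ it acts by (\ref{comm0}), and the linearized torsion equation then fixes its action on $\omega$. So, on any solution,
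\begin{equation}\label{Dphi}
\Delta^{(0)}\phi=\ell_K\phi+\text{a Lorentz transformation}.
\end{equation}
At order $\theta^2$ we have $\Delta^{(0)}L^{(2)}+\Delta^{(1)}L^{(1)}+\Delta^{(2)}L^{(0)}\simeq0$. The second term is a total derivative by (b), and so is the third on any solution. Separating the variations of $\phi$ and $X_A$, we get on any solution
\begin{equation}\label{key}
\Delta^{(0)}_\phi L^{(2)}+\Delta^{(0)}_XL^{(2)}=d\Xi ,
\end{equation}
where $\Xi$ is local in the fields and in $\eps_1,\eps_2$.

\emph{Step 2: the variation of the twist is subleading.} Let $f$ be a diffeomorphism of $\mathcal U$ equal to the identity outside a compact set. At fixed $X_A$ define
\begin{equation}\label{G}
G_f(\phi)=\int_{\mathcal U}\big[L^{(2)}(f^*\phi)-L^{(2)}(\phi)\big].
\end{equation}
The integrand has compact support. A local total derivative added to $L^{(2)}$ drops out of $G_f$. In particular $G_f$ is gauge invariant, by (a).

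Take $\eps_1,\eps_2$ to be Killing spinors of $\phi_0$, with components independent of $m$. Apply (\ref{key}) to $(f^*\phi_m,f^*\eps_i)$ and to $(\phi_m,\eps_i)$, subtract, and integrate. The two forms $\Xi$ agree outside a compact set, so their contribution vanishes.

In both configurations $\eta_{\eps_i}^{(0)}=O(m)$. For the gravitino this holds because $D\eps_i=0$ at $m=0$, and for $\chi$ because there is no Goldstino. Hence $\Delta^{(0)}X_A=O(m)$, and by (c) the terms $\Delta_X^{(0)}L^{(2)}$ are $O(m^3)$.

The variation (\ref{Dphi}) commutes with pullback by $f$, and its Lorentz part leaves $G_f$ invariant. We conclude that the derivative of $G_f$ at $\phi_m$ in the direction $\ell_K\phi_m$ is $O(m^3)$.

\emph{Step 3: the dilatation.} By Section 2.2, a linear combination of the vectors $K$ equals
\[
K_0+O(m),\qquad K_0=z\partial_z+x^i\partial_i ,
\]
since $K_0$ is a Killing vector of $\phi_0$. The $O(m)$ part changes $\phi_m$ by $O(m)$ and $R$ by $O(m^2)$. By (c) it changes $G_f$ by $O(m^3)$. From (\ref{brane}) we have $\ell_{K_0}\phi_m=3m\,\partial_m\phi_m$. Therefore
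\[
3m\,\partial_mG_f(\phi_m)=O(m^3).
\]
Since $G_f(\phi_m)=O(m^2)$, its $m^2$ coefficient must vanish. Now let $f$ be the flow of a compactly supported $\xi$, and differentiate in the flow parameter. The $m^2$ coefficient of $\int\xi^\mu J_\mu$ vanishes for all $\xi$, which proves the claim.
\end{proof}

\section{The $\theta^2$ correction on the black brane}

We compute $J_\mu$ at order $m^2$ directly from (\ref{L}), first for the twist
\begin{equation}\label{test}
X_1=\partial_w,\qquad X_2=\partial_{x^1},\qquad \theta^{12}=-\theta^{21}=\theta ,
\end{equation}
where $z=z(w)$ is an arbitrary increasing function. A prime denotes $d/dw$.

\subsection{The flat gauge}

We use the matrices of the Appendix. They are tensor products of three anticommuting $2\times2$ matrices $\tau_i$ with a second set $E_\pm,s_3$. The connection and the curvature of (\ref{brane}) are
\begin{align}
\Omega&=\frac{s_3}{2z}\,dz-\frac iz\,\tau_iE_-\,dx^i+O(m),\label{Om0}\\
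R&=\frac{mz}2\sum_kp_k\big(-i\tau_k\gamma_5\,dz\wedge dx^k+\tau_k^{-1}dx^i\wedge dx^j\big)+O(m^2),\label{R1}
\end{align}
where $(i,j,k)$ is a cyclic permutation of $(0,1,2)$ and $(p_0,p_1,p_2)=(1,-\frac12,-\frac12)$.

By (a), the functional (\ref{G}) can be evaluated in any $SO(2,3)$ gauge, provided $f$ also acts on $\bPhi$. The transformation
\begin{equation}
g=e^{ix^i\tau_iE_-}\,z^{-s_3/2}
\end{equation}
satisfies $g^{-1}dg=-\Omega|_{m=0}$, and so makes $\Omega=O(m)$. In this gauge the recursions (\ref{swPhi}), (\ref{swR}) give $\widehat\bPhi=\bPhi+O(m)$ and $\widehat\bR=\bR+O(m^2)$. At order $m^2$ the SW corrections therefore drop out of $L$, apart from the iteration of (\ref{P}) when $\kappa=0$.

Only the $4\times4$ blocks are nonzero. At $x^i=0$ they are $\Phi=iY$ and $R=mF+O(m^2)$, with
\begin{gather}
Y=uE_++zE_-,\qquad u\equiv1/z,\\
F=\tfrac12\sum_kp_k\big(-iA_k\,dw\wedge dx^k+B_k\,dx^i\wedge dx^j\big),\\
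A_k=\tau_k\,\alpha,\qquad B_k=\tau_k^{-1}z,\qquad \alpha\equiv zz'Y=z'E_++z^2z'E_- .
\end{gather}
All these matrices depend on $x^i$ only through conjugation by $e^{ix^i\tau_iE_-}$. Traces of their products and derivatives are thus independent of $x^i$.

Let $i\widehat Y$ be the NC auxiliary field at $m=0$, so that $\widehat Y=Y$ for $\kappa=1$. With $\tr=\frac14\mathrm{Tr}$, we find
\begin{gather}
L=\tfrac12m^2\sum_kp_k^2\,I_k\;dw\wedge dx^0\wedge dx^1\wedge dx^2+O(m^3),\label{Lred}\\
I_k=\tr\big[(A_k\star N\star B_k+B_k\star N\star A_k)\star\widehat Y\big],\qquad N=2-\widehat Y\star\widehat Y .
\end{gather}

\subsection{Removing the $\star$-product}

Set $\tau=\tau_1$, $T=\tau E_-$ and $\lambda=-\theta/2$. Then $\tau^2=1$, $T^2=0$, and $\partial_{x^1}$ acts on our matrices as $i[T,\,\cdot\,]$. Define the Bopp shift
\begin{equation}
\widetilde M=e^{\lambda\partial_w\{T,\,\cdot\,\}}M=M+\lambda\{T,M'\}+\lambda^2\,TM''T .
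\end{equation}
It has the properties
\begin{equation}\label{hom}
\widetilde{M\star N}=\widetilde M\widetilde N,\qquad \tr\widetilde M\simeq\tr M .
\end{equation}
The second is immediate. For the first, let $T_1,T_2,T_3$ insert $T$ before, between and after the two factors, and let $\partial_M,\partial_N$ be the $w$-derivatives of the factors. These operators commute. The $\star$-product is the exponential of $\lambda[\partial_M(T_2-T_3)-\partial_N(T_1-T_2)]$. The shift of the product is the exponential of $\lambda(\partial_M+\partial_N)(T_1+T_3)$. The exponents add up to $\lambda\partial_M(T_1+T_2)+\lambda\partial_N(T_2+T_3)$, which produces $\widetilde M\widetilde N$.

For the auxiliary field we obtain
\begin{equation}
\widetilde Y=c+\nu\Ups,\qquad c=\lambda\tau u',\qquad \nu^2=1+\lambda^2uu'',\qquad
\Ups=\frac{uE_++(z+\lambda^2u'')E_-}{\nu}.
\end{equation}
Here $\Ups^2=1$, and $c,\nu$ commute with $\Ups$. On the two eigenspaces of $\Ups$ we have $i\widetilde Y=\pm i+O(\lambda)$. The iteration of (\ref{P}) therefore takes $i\widetilde Y$ to $i\Ups$. For both values of $\kappa$, the shifts of $\widehat Y$ and $N$ are then
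\begin{align}
\widehat Y&\ \mapsto\ (1+\tfrac12\kappa\lambda^2uu'')\Ups+\kappa c+O(\lambda^3),\label{Ysh}\\
N&\ \mapsto\ 1-\kappa(\lambda^2uu''+c^2+2c\Ups)+O(\lambda^3).\label{Nsh}
\end{align}
For the curvature components we get $\widetilde A_1=\tau a_\parallel$ and $\widetilde B_1=\tau b$. For $k=0,2$ we get $\widetilde A_k=\tau_ka_\perp$ and $\widetilde B_k=\tau_k^{-1}z$. Here
\begin{equation}
\begin{gathered}
a_\parallel=\alpha+\lambda\tau z''+\lambda^2z'''E_-,\qquad b=z+2\lambda\tau z'E_-,\\
a_\perp=\alpha+\lambda\tau z''s_3-\lambda^2z'''E_- .
\end{gathered}
\end{equation}

\subsection{The traces}

For matrices $M_1,M_2$ built from $\tau,E_\pm,s_3$, let $\langle M_1,M_2\rangle$ stand for $\tr[(\widetilde A_kM_1\widetilde B_k+\widetilde B_kM_1\widetilde A_k)M_2]$. For $k=1$ and for $k=0,2$ respectively, this is
\begin{align}
\langle M_1,M_2\rangle_\parallel&=\tr\big[(a_\parallel M_1b+bM_1a_\parallel)M_2\big],\\
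\langle M_1,M_2\rangle_\perp&=z\,\tr\big[a_\perp(M_1\overline M_2+M_2\overline M_1)\big].
\end{align}
The bar means $\tau\to-\tau$, which is the effect of conjugation by $\tau_0$ or $\tau_2$. From (\ref{hom}), (\ref{Ysh}) and (\ref{Nsh}), through order $\lambda^2$,
\begin{equation}\label{Ik}
\begin{split}
I_k\simeq\langle1,\Ups\rangle+\kappa\Big[&-\lambda^2(\tfrac12uu''+u'^2)\langle1,Y\rangle+\langle1,c\rangle\\
&-2\langle c\Ups,\Ups\rangle-2\langle cY,c\rangle\Big].
\end{split}
\end{equation}
At lowest order $\langle1,Y\rangle=2z^2z'$ in both cases. The other brackets follow from
\begin{gather*}
\tr(\alpha\Ups)=zz'+O(\lambda^4),\qquad \tr(E_-\Ups)=\tfrac12u+O(\lambda^2),\qquad \tr(s_3\Ups)=0,\\
\{a_\parallel,b\}=2z\alpha+2\lambda\tau(zz')'+\lambda^2(2zz'''+4z'z'')E_- .
\end{gather*}
Their $\lambda^2$ coefficients are
\begin{equation}\label{table}
\begin{array}{c|cc}
&\parallel&\perp\\ \hline
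\langle1,\Ups\rangle&z'''+2z'z''/z&-z'''\\
\langle1,c\rangle&2u'(zz')'&0\\
\langle c\Ups,\Ups\rangle&2u'(zz')'&0\\
\langle cY,c\rangle&2z^2z'u'^2&-2z^2z'u'^2
\end{array}
\end{equation}
Each of these is, up to a total derivative, a multiple of $q\equiv z'^3/z^2$:
\begin{equation}
z'z''/z\simeq\tfrac12q,\quad z^2z'uu''\simeq\tfrac32q,\quad z^2z'u'^2=q,\quad u'(zz')'\simeq-\tfrac32q .
\end{equation}
Inserting them in (\ref{Ik}), in the order written there, gives
\begin{align}
I_\parallel^{(2)}&\simeq\lambda^2\big[1+\kappa(-\tfrac72-3+6-4)\big]q=\lambda^2(1-\tfrac92\kappa)\,q,\\
I_\perp^{(2)}&\simeq\lambda^2\big[0+\kappa(-\tfrac72+0+0+4)\big]q=\tfrac12\lambda^2\kappa\,q .
\end{align}
Since $p_1^2=\frac14$ and $p_0^2+p_2^2=\frac54$, eq.\ (\ref{Lred}) becomes
\begin{equation}\label{result}
L^{(2)}\simeq(1-2\kappa)\,\frac{m^2\theta^2}{32}\,\frac{z'^3}{z^2}\;dw\wedge dx^0\wedge dx^1\wedge dx^2+O(m^3).
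\end{equation}

Now take $\xi=\xi(w)\partial_w$ in (\ref{J}). It acts on $F$ and $Y$ as $\delta z=\xi z'$. The current in (\ref{J}) is a sum of traces, hence independent of $x^i$, so only $w$-derivatives are discarded. Thus $J_w$ is $z'$ times the Euler--Lagrange derivative of (\ref{result}). The Euler--Lagrange derivative of $q$ is $4z'^3/z^3-6z'z''/z^2$. Choosing $z=w$, we find
\begin{equation}\label{Jz}
\boxed{\;J_z=(1-2\kappa)\,\frac{m^2\theta^2}{8z^3}\;dz\wedge dx^0\wedge dx^1\wedge dx^2+O(m^3)\;}
\end{equation}
for $X_1=\partial_z$, $X_2=\partial_{x^1}$. The $m^2$ term is nonzero for both $\kappa=0$ and $\kappa=1$.

\subsection{Arbitrary twists: end of the proof of Theorem 2}

Suppose that $L'$ has a hidden supersymmetry and no Goldstino. Choose a point $O$ where $\Theta\ne0$, with adapted coordinates (\ref{adapted}) centred at $O$. Order $y^1,\dots,y^r$ so that $\theta\equiv\theta^{AB}h_A^1h_B^2|_O\neq0$. For $s>0$ define brane coordinates near $O$ by
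\begin{equation}
z=1+y^1,\qquad x^1=y^2,\qquad x^0=s^{e_3}y^3,\qquad x^2=s^{e_4}y^4 ,
\end{equation}
where $e_i=1$ if $i\le r$ and $e_i=-1$ if $i>r$.

Let $s\to0$. If $3\le i\le r$, the component of $X_A$ along the corresponding brane coordinate carries a factor $s$. If $i>r$, each derivative of the $h_A^j$ along that coordinate carries a factor $s$. Hence the $X_A$ and all their derivatives at $O$, expressed in brane coordinates, tend to those of the constant fields
\[
h_A^1(O)\,\partial_z+h_A^2(O)\,\partial_{x^1}.
\]
These define the twist (\ref{test}) with $z=w$.

In brane coordinates, the $m^2$ coefficient of $J_z$ at $O$ is a fixed polynomial in the components of the $X_A$ and their derivatives. By the Lemma it vanishes for every $s>0$, and so it vanishes in the limit. This contradicts (\ref{Jz}) and proves Theorem 2. \qed

\section{Conclusions}

The question raised in \cite{C} has a negative answer. The gauge fixed NC action loses local supersymmetry at its first nontrivial order, for every abelian twist with $\Theta\neq0$. Since the obstruction (\ref{Jz}) is purely bosonic, no change in the gravitino couplings can repair it.

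The loss is not visible in the free theory. By property (c), $AdS$ solves the field equations to all orders in $\theta$, and the quadratic action around it depends only on the linearized curvature. That action is therefore invariant under $\delta\psi=D\eps$. It is the interactions that fail to extend this invariance.

There is no conflict with the exact $OSp(1|4)$ invariance of (\ref{L}) before gauge fixing. The spinor $\zeta$ contained in $\bPhi$ transforms at $\bPhi=\bGa$ as $\delta\zeta=-i\gamma_5\eps$. It is a Goldstino, acting as a St\"uckelberg field in the way familiar from broken supergravity \cite{DZ}. Theorem 2 shows that such a field cannot be avoided in a completion by spinors.

Eq.\ (\ref{Jz}) also restricts the solutions. Since $\delta_\xi L^{(0)}\simeq0$ and $L^{(1)}\simeq0$, the $\theta\to0$ limit of any formal bosonic solution must satisfy $J_\mu=0$. This is a condition of the type studied in \cite{Bluhm}. For the twist generated by $\partial_z$ and $\partial_{x^1}$, the black brane (\ref{brane}) with small $m\ne0$ is therefore not such a limit.

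Our results concern formal series in $\theta$ and local transformations. They do not exclude rigid supersymmetries on special backgrounds, nor completions with new bosonic fields and a transforming twist. Theorem 2 is proved for the two SW maps of Section 3. For any other geometric SW map, and for the other twisted deformations of Section 4, Theorem 1 still applies: with an inert twist, local supersymmetry survives only if the noncommutativity can be redefined away.

\appendix
\section{Gamma matrices and the black brane}

Let $\tau_0,\tau_1,\tau_2$ be anticommuting $2\times2$ matrices with
\begin{equation}
-\tau_0^2=\tau_1^2=\tau_2^2=1,\qquad \tau_0\tau_1\tau_2=-1 .
\end{equation}
On a second two-dimensional factor define
\begin{equation}
E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad s_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
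Omitting tensor product signs, we take
\begin{equation}
\gamma_i=\tau_i(E_--E_+),\qquad \gamma_3=-is_3,\qquad \gamma_5=i\gamma_0\gamma_1\gamma_2\gamma_3=E_++E_- .
\end{equation}

At $m=0$ the vielbein part of (\ref{Om0}) is $-\frac i2V^a\gamma_a$, and the remainder is a Lorentz connection. The whole is flat, being equal to $-g^{-1}dg$. In particular the torsion vanishes, so this Lorentz connection is the spin connection.

The sectional curvatures of (\ref{brane}), normalized to $-1$ on $AdS$, are $-1+mz^3$ for the planes $03$ and $12$, and $-1-\frac12mz^3$ for the other four. Hence $R=\frac14R^{ab}\gamma_{ab}$, with
\begin{equation}
R^{k3}=mz^3p_k\,V^k\wedge V^3,\qquad R^{ij}=mz^3p_k\,V^i\wedge V^j ,
\end{equation}
where $(i,j,k)$ is cyclic and there is no sum. Using $\gamma_3\gamma_k=i\tau_k\gamma_5$ and $\gamma_i\gamma_j=\tau_k^{-1}$ one obtains (\ref{R1}).

\end{document}
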